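\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\title[Nef cones of Calabi--Yau quotients of Picard number two]{Nef cones of Calabi--Yau quotients \\ of Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Calabi--Yau manifold of Picard number two has rational nef cone and finite automorphism group as soon as its Beauville--Bogomolov decomposition has an abelian or a symplectic factor. The main step is a study of the invariant lattices of finite $2$-groups acting on Enriques surfaces.
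\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We work over $\CC$. Let $X$ be a projective manifold with numerically trivial canonical class. By the Beauville--Bogomolov theorem \cite{Bea1}, a finite \'etale cover of $X$ is a product of an abelian variety, of irreducible holomorphic symplectic manifolds and of strict Calabi--Yau manifolds. We refer to those of positive dimension as the \emph{factors} of $X$. K3 surfaces are counted among the symplectic factors.

In this paper a \emph{Calabi--Yau manifold} is a projective manifold $X$ of dimension $n\geq 3$ with $\omega_X\cong\cO_X$ and $H^0(X,\Omega_X^q)=0$ for $0<q<n$. It is \emph{strict} if it is simply connected. The factors of a Calabi--Yau manifold need not be Calabi--Yau. Threefolds with an abelian factor were studied by Oguiso--Sakurai \cite{OS}, and an eightfold covered by a product of K3 surfaces is given in Example~\ref{ex}.

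\subsection{Nef cones in Picard number two}
If $\rho(X)=2$, the nef cone of $X$ has two boundary rays. Oguiso \cite{Og} proved that a Calabi--Yau manifold with $\rho(X)=2$ has finite automorphism group if one of these rays is rational, if $n$ is odd, or if the top intersection form is not a multiple of a power of a quadratic form. He also showed that both rays can be irrational, and the automorphism group infinite, on irreducible holomorphic symplectic fourfolds, as happens on K3 surfaces. Lazi\'c--Peternell \cite{LP} described the possible actions of the automorphism group on the N\'eron--Severi group. In the last remark of their paper they record the expectation that the nef cone is always rational for strict Calabi--Yau manifolds of Picard number two.

The same question makes sense for every Calabi--Yau manifold, and there is a natural source of potential counterexamples. One starts from a K3 surface $S$ with an automorphism of positive entropy and takes a free quotient of $S^k$ which removes the intermediate holomorphic forms and all but two divisor classes. If the factors are permuted transitively, such a quotient has even dimension and its intersection form is a multiple of a power of a quadratic form. Thus the numerical criteria of \cite{Og} do not apply to it. Results on the cone conjecture for finite quotients, such as those of Oguiso--Sakurai \cite{OS}, Monti--Quedo \cite{MQ} and Gachet \cite{Ga}, relate the shape of the cones of divisors to the size of the groups acting on them. They do not decide whether the boundary rays are rational.

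The aim of this paper is to answer the question, in every dimension, for Calabi--Yau manifolds with at least one abelian or symplectic factor. We do not settle it for strict Calabi--Yau manifolds, nor for the quotients of their powers that remain in Theorem~\ref{thm CY}.

\subsection{Contents of the paper}
Section~\ref{prelim} collects what we need on lattices, on K3 surfaces and on \'etale covers.

In Section~\ref{enriques} we consider a finite $2$-group acting on an Enriques surface. When the fixed points are isolated and the invariant lattice has rank two, we list the possible stabilizers and find that the lattice is always isotropic. This leads to our first result.

\begin{theorem}\label{thm enriques}
Let $Y$ be an Enriques surface, let $\Gamma\subset\Aut(Y)$ be a finite $2$-group and let $L=\Num(Y)^\Gamma$. If $\rk L\geq2$, then $L$ contains a nonzero nef class which is not ample. If $\rk L=2$, then both boundary rays of $\Nef(Y)\cap L_\RR$ are rational.
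\end{theorem}

In Section~\ref{quotients} we show that the nef cone of a nontrivial free quotient of $S^k$, by a group which is transitive on the factors, is one of the cones of Theorem~\ref{thm enriques}. The outcome holds for any Picard number and needs no assumption on holomorphic forms.

\begin{theorem}\label{thm contraction}
Let $X$ be a projective manifold with numerically trivial canonical class and $\rho(X)\geq 2$. Suppose that $X$ has an abelian factor or a K3 factor, and that $X$ is neither an abelian variety nor a K3 surface. Then $X$ carries a semiample line bundle which is neither ample nor numerically trivial. If $\rho(X)=2$, then $\Nef(X)$ is spanned by two semiample line bundles.
\end{theorem}

For Calabi--Yau manifolds we obtain the main result of the paper.

\begin{theorem}\label{thm CY}
Let $X$ be a Calabi--Yau manifold with $\rho(X)=2$.
\begin{itemize}
\item[(a)] If $X$ has an abelian or a symplectic factor, then $\Nef(X)$ is spanned by two semiample line bundles and $\Aut(X)$ is finite.
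\item[(b)] If $\Aut(X)$ is infinite, then the universal cover of $X$ is $W^k$, where $W$ is a strict Calabi--Yau manifold of even dimension and $k$ is a power of $2$ different from $2$.
\end{itemize}
In particular, if $X$ is not simply connected and $\Aut(X)$ is infinite, then $\dim X$ is a multiple of $8$ and is at least $16$.
\end{theorem}

\section{Preliminaries}\label{prelim}

In \S\ref{lattices} we recall two facts on invariant lattices. In \S\ref{K3} we describe invariant ample cones of K3 surfaces, and in \S\ref{covers} we fix the notation for \'etale covers.

\subsection{Lattices}\label{lattices}
Our references are \cite{Nik} and \cite[Chapter IV]{Se}. A lattice is \emph{isotropic} if it contains a nonzero vector of square zero. A lattice $L$ of signature $(1,1)$ is isotropic if and only if $|\det L|$ is a square. If it is not, Pell's equation provides an isometry of $L$ with real eigenvalues $\alpha>1$ and $\alpha^{-1}$. We call such an isometry \emph{hyperbolic}.

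\begin{lemma}\label{rank three}
Let $N$ be a unimodular lattice and let $\Gamma$ be a finite $2$-group acting on $N$ by isometries. If $L=N^\Gamma$ has signature $(1,r-1)$ with $r\geq3$, then $L$ is isotropic.
\end{lemma}

\begin{proof}
The dual lattice $L^*$ is the image of $N$ under the orthogonal projection $|\Gamma|^{-1}\sum_{g\in\Gamma}g$. Hence $|\Gamma|L^*\subset L$ and $|\det L|$ is a power of $2$. For every odd prime $p$ the lattice $L\otimes\ZZ_p$ is then unimodular of rank at least $3$, so it is isotropic. The form is also isotropic over $\RR$.

By the Hasse--Minkowski theorem it remains to consider $\QQ_2$. A ternary form is anisotropic at an even number of places, which settles the case $r=3$. An anisotropic quaternary form over $\QQ_2$ has square determinant, whereas for $r=4$ we have $\det L=-2^a$, which is not a square in $\QQ_2$. Every form of rank at least $5$ over $\QQ_2$ is isotropic.
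\end{proof}

\begin{lemma}[Nikulin {\cite[Corollary 1.5.2]{Nik}}]\label{extension}
Let $M$ be a nondegenerate primitive sublattice of an even unimodular lattice $N$. An isometry of $M$ which acts trivially on $M^*/M$ extends to an isometry of $N$ which is the identity on $M^\perp$.
\end{lemma}

\subsection{Invariant cones of K3 surfaces}\label{K3}
We refer to \cite{Huy} for the results on K3 surfaces used below. Let $S$ be a projective K3 surface and let $H\subset\Aut(S)$ be a finite group acting nontrivially on $H^{2,0}(S)$. The lattice $M=H^2(S,\ZZ)^H$ is orthogonal to $H^{2,0}(S)$, so it lies in $\NS(S)$. It contains an ample class, and thus has signature $(1,\rk M-1)$.

Let $\mathcal{C}\subset M_\RR$ be the positive cone and let $\mathcal{A}\subset\mathcal{C}$ be the cone of ample classes. A \emph{wall} is a nonempty set $\delta^\perp\cap\mathcal{C}$, where $\delta\in\NS(S)$ and $\delta^2=-2$. The walls form a locally finite family of rational hyperplanes in $\mathcal{C}$, and $\mathcal{A}$ is a connected component of their complement.

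\begin{lemma}\label{dichotomy}
Suppose that $\rk M=2$ and that a boundary ray of $\overline{\mathcal{A}}$ is irrational. Then $M$ is not isotropic, and every nontrivial element of $H$ has finitely many fixed points.
\end{lemma}

\begin{proof}
A boundary ray of $\overline{\mathcal{A}}$ is either a wall or a boundary ray of $\overline{\mathcal{C}}$. Walls are rational, so the irrational ray $\ell$ is of the second kind and $M$ is not isotropic. Choose a hyperbolic isometry of $M$. After passing to a power it acts trivially on $M^*/M$, and Lemma~\ref{extension} extends it to an isometry $\varphi$ of $H^2(S,\ZZ)$ which is the identity on $M^\perp$. This is a Hodge isometry and it commutes with $H$.

The isometry $\varphi$ permutes the walls. If a wall existed, its images under the powers of $\varphi$ would accumulate at both boundary rays of $\overline{\mathcal{C}}$. Some of them would then meet $\mathcal{A}$, because $\ell\subset\overline{\mathcal{A}}$. Therefore $\mathcal{A}=\mathcal{C}$, and $\varphi$ sends an ample class to an ample class. By the Torelli theorem $\varphi=f^*$ for some $f\in\Aut(S)$. Since $\Aut(S)$ acts faithfully on $H^2(S,\ZZ)$, the automorphism $f$ commutes with $H$.

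Let $D$ be the reduced sum of all curves which are fixed pointwise by some nontrivial element of $H$. It is preserved by $H$ and by $f$. Its class is thus a vector of $M$ fixed by a hyperbolic isometry, so it is zero. Hence $D=0$.
\end{proof}

\subsection{\'Etale covers}\label{covers}
Let $X$ be a projective manifold with numerically trivial canonical class. By \cite{Bea1} we can write
\begin{equation}\label{decomposition}
X=Z/G,\qquad Z=A\times W_1\times\dots\times W_k,
\end{equation}
where $G$ is a finite group acting freely, $A$ is an abelian variety, possibly a point, and each $W_i$ is an irreducible holomorphic symplectic manifold or a strict Calabi--Yau manifold. Every automorphism of $Z$ is the product of an automorphism of $A$ and of an automorphism of $\prod W_i$, and the latter is given by a permutation of the factors together with isomorphisms between them \cite[\S3]{Bea2}.

Pullback identifies $N^1(X)_\QQ$ with $N^1(Z)_\QQ^G$. A line bundle on $X$ is nef, ample or semiample if and only if its pullback to $Z$ has the same property.

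\section{Invariant lattices of $2$-groups on Enriques surfaces}\label{enriques}

In \S\ref{fixed points} we determine the fixed points of automorphisms of $2$-power order, assuming that no nontrivial power fixes a curve. In \S\ref{discriminant} we express the determinant of the invariant lattice in terms of the stabilizers, and in \S\ref{rank two} we compute it in rank two. Theorem~\ref{thm enriques} is proved in \S\ref{proof enriques}.

Until the end of \S\ref{rank two}, $Y$ is an Enriques surface and $\Gamma\subset\Aut(Y)$ is a finite $2$-group such that $\Fix(g)$ is finite for all $g\neq1$. We set $L=\Num(Y)^\Gamma$. We write $\Gamma_p$ for the stabilizer of a point $p$, $C_n$ for the cyclic group of order $n$ and $Q_8$ for the quaternion group.

\subsection{Fixed points}\label{fixed points}
The \emph{type} of a fixed point $p$ of $g$ is the unordered pair of eigenvalues of $d_pg$. For $g\neq1$ the holomorphic and the topological Lefschetz formulas \cite{AB} read
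\begin{equation}\label{lefschetz}
\sum_{p\in\Fix(g)}\frac{1}{\det(1-d_pg)}=1,\qquad
|\Fix(g)|=2+\operatorname{tr}\bigl(g^*\mid\Num(Y)\bigr).
\end{equation}
Computations of the following kind are standard, see for instance Mukai--Ohashi \cite{MO}. We include the short proof.

\begin{lemma}\label{elements}
Let $g\in\Gamma$ be nontrivial.
\begin{itemize}
\item[(a)] If $g$ has order $2$, then it has four fixed points.
\item[(b)] If $g$ has order $4$, then it has exactly two fixed points of type $(i,-i)$. The other two points of $\Fix(g^2)$ are either exchanged by $g$, or fixed with types $(i,i)$ and $(-i,-i)$ respectively.
\item[(c)] If $g$ has order $8$, then it exchanges the two points where $g^2$ has type $(i,-i)$. It fixes the other two points of $\Fix(g^4)$, and $\det dg=\pm i$ at these points.
\item[(d)] The order of $g$ is at most $8$.
\end{itemize}
\end{lemma}

\begin{proof}
An isolated fixed point of an involution has type $(-1,-1)$ and contributes $1/4$ to the first sum in \eqref{lefschetz}. This gives (a).

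If $g$ has order $4$, the possible types are $(i,-i)$, $(i,i)$ and $(-i,-i)$. They contribute $1/2$, $i/2$ and $-i/2$. The first type therefore occurs twice and the other two occur equally often. Since $g$ permutes the four points of $\Fix(g^2)$, we get (b).

Let $g$ have order $8$. Write $\Fix(g^4)=P\sqcup P'$, where $P$ is the pair of points at which $g^2$ has type $(i,-i)$. The automorphism $g$ preserves $P$ and $P'$, so $g^2$ fixes both points of $P'$. By (b) it has different types there. As $g$ commutes with $g^2$, it cannot exchange these points, and so it fixes them. At both of them $(\det dg)^2=\det d(g^2)=-1$.

Now $H^0(Y,\omega_Y^{\otimes2})$ is spanned by a nowhere vanishing section, on which $g$ acts by the scalar $(\det d_pg)^2$ for any fixed point $p$. This scalar is $-1$, whereas it would be $1$ at a fixed point in $P$. Hence $g$ exchanges the points of $P$, which proves (c).

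Finally, an element $h$ with $h^2=g$ of order $8$ would preserve $P$. Then $g$ would fix both points of $P$, contrary to (c).
\end{proof}

\begin{definition}
A nontrivial element of $\Gamma$ is \emph{special} if it has exactly two fixed points.
\end{definition}

By Lemma~\ref{elements}, the elements of order $8$ are special, the involutions are not, and a nontrivial element which is not special has four fixed points. The set of special elements is stable under conjugation and inversion.

\begin{lemma}\label{stabilizers}
A nontrivial stabilizer $\Gamma_p$ is isomorphic to $C_2$, $C_4$, $C_8$ or $Q_8$. Suppose that $Q=\Gamma_p$ is isomorphic to $Q_8$ and let $t$ be its involution. Then $Q$ fixes two points of $\Fix(t)$ and is transitive on the other two. It contains exactly four special elements, and they generate $Q$.
\end{lemma}

\begin{proof}
The group $\Gamma_p$ acts faithfully on $T_pY$ and its only involution acts as $-1$. It is therefore cyclic or generalized quaternion. In the second case it acts through $\mathrm{SL}_2(\CC)$. The first assertion now follows from parts (c) and (d) of Lemma~\ref{elements}.

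The $2$-group $Q$ acts on the three points of $\Fix(t)\setminus\{p\}$, so it fixes one of them. At a point fixed by $Q$ every element of order $4$ of $Q$ has type $(i,-i)$. By Lemma~\ref{elements}(b) there is no third such point, so $Q$ is transitive on the remaining pair. The kernel of the action on this pair has order $4$. The four elements outside the kernel are exactly the special elements of $Q$, and they generate it.
\end{proof}

\subsection{The determinant of the invariant lattice}\label{discriminant}
Let $p_1,\dots,p_s$ be representatives of the orbits with nontrivial stabilizer. We put
\[
d(\Gamma)=\prod_{j=1}^s\bigl|\Gamma_{p_j}^{\mathrm{ab}}\bigr|,
\]
where $\Gamma_p^{\mathrm{ab}}$ is the abelianization of $\Gamma_p$.

\begin{lemma}\label{numerics}
Suppose that $\rk L=2$. Then:
\begin{itemize}
\item[(a)] $\Gamma$ has exactly four special elements;
\item[(b)] $12/|\Gamma|+\sum_{j=1}^s\bigl(1-1/|\Gamma_{p_j}|\bigr)=4$;
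\item[(c)] $d(\Gamma)\,|\det L|$ is a square.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{lefschetz}, the trace on $\Num(Y)$ is $0$ for a special element and $2$ for any other nontrivial element. The identity has trace $10$. If $m$ is the number of special elements, averaging the traces gives
\[
2|\Gamma|=10+2(|\Gamma|-1-m),
\]
so $m=4$.

The quotient $Y/\Gamma$ has Euler number $2+\rk L=4$. Computing it from the Euler number $12$ of $Y$ and from the orbits with nontrivial stabilizer gives (b).

Let $\widetilde Y$ be the minimal resolution of $Y/\Gamma$. Since $p_g(\widetilde Y)=0$, the lattice $\Num(\widetilde Y)$ is $H^2(\widetilde Y,\ZZ)$ modulo torsion and is unimodular. Let $R$ be the sublattice spanned by the exceptional curves. The link of the image of $p_j$ is $S^3/\Gamma_{p_j}$. The order of its first homology group is the absolute value of the determinant of the corresponding intersection matrix \cite{Mum}. Hence $|\det R|=d(\Gamma)$, and by unimodularity $d(\Gamma)\,|\det R^\perp|$ is a square.

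On the other hand $R^\perp\otimes\QQ=N^1(Y/\Gamma)_\QQ$. Pullback identifies this space with $L_\QQ$ and multiplies the form by $|\Gamma|$. In rank two this changes the determinant by a square, which proves (c).
\end{proof}

\subsection{Invariant lattices of rank two}\label{rank two}

\begin{proposition}\label{isotropic}
If $\rk L=2$, then the order of $\Gamma$ and the groups $\Gamma_{p_1},\dots,\Gamma_{p_s}$ appear in Table~\ref{table}. In particular $L$ is isotropic.
\end{proposition}

\begin{table}[ht]
\caption{Candidates for the stabilizers when $\rk L=2$.}\label{table}
\begin{tabular}{llll}
\toprule
No. & $|\Gamma|$ & $\Gamma_{p_1},\dots,\Gamma_{p_s}$ & $d(\Gamma)$\\
\midrule
1 & $8$ & $Q_8,\ Q_8,\ C_4$ & $64$\\
2 & $8$ & $C_8,\ C_8,\ C_4$ & $256$\\
3 & $8$ & $C_4,\ C_4,\ C_2,\ C_2$ & $64$\\
4 & $16$ & $C_4,\ C_4,\ C_4,\ C_2,\ C_2$ & $256$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
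All values of $d(\Gamma)$ in the table are squares, so the second assertion follows from the first and from Lemma~\ref{numerics}(c). We do not need to know which rows actually occur. We distinguish three cases.

\emph{Case 1: some stabilizer $Q$ is isomorphic to $Q_8$.} By Lemmas~\ref{stabilizers} and~\ref{numerics}(a), $Q$ is generated by all the special elements of $\Gamma$, so it is normal. Let $t$ be its involution. Write $\Fix(t)=\{p,p'\}\sqcup\{q,q'\}$, where $p$ and $p'$ are the points fixed by $Q$. The group $\Gamma$ preserves both pairs and is transitive on the second, so $\Gamma_q$ has index $2$.

The group $\Gamma_q$ contains an element of order $4$ of $Q$. By Lemma~\ref{elements}(b) its type at $q$ is $(i,i)$ or $(-i,-i)$, hence $\Gamma_q\not\cong Q_8$. There is no element of order $8$ in $\Gamma$, since it would be a fifth special element. Thus $\Gamma_q\cong C_4$ and $\Gamma=Q$. Every point with nontrivial stabilizer lies in $\Fix(t)$, and we obtain row~1.

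\emph{Case 2: no stabilizer is isomorphic to $Q_8$, and $\Gamma$ has an element $g$ of order $8$.} The special elements are the four generators of $\langle g\rangle$, so this subgroup is normal. Write $\Fix(g^4)=\{p,p'\}\sqcup\{q,q'\}$, where $q$ and $q'$ are the points fixed by $g$. The group $\Gamma$ preserves both pairs and $g$ exchanges $p$ and $p'$, so $\Gamma_p$ has index $2$. It contains $g^2$, and it contains no element of order $8$ because these all generate $\langle g\rangle$. Thus $\Gamma_p\cong C_4$ and $\Gamma=\langle g\rangle$. We obtain row~2.

\emph{Case 3: all nontrivial stabilizers are isomorphic to $C_2$ or $C_4$.} Here $\Gamma$ has exponent $4$. The special elements are the generators of two distinct cyclic subgroups $\langle r\rangle$ and $\langle r'\rangle$ of order $4$, so $|\Gamma|\geq8$. The group $\Gamma$ permutes the four fixed points of a central involution, with stabilizers of order at most $4$, so $|\Gamma|\leq16$.

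Let $n_2$ and $n_4$ be the numbers of orbits with stabilizer $C_2$ and $C_4$. We have $n_4\geq1$, and Lemma~\ref{numerics}(b) becomes
\[
2n_2+3n_4=16-\frac{48}{|\Gamma|}.
\]
For $|\Gamma|=8$ the only solution is $(n_2,n_4)=(2,2)$, which is row~3. For $|\Gamma|=16$ the solutions are $(2,3)$, which is row~4, and $(5,1)$.

It remains to exclude $n_4=1$. Every cyclic subgroup of order $4$ has a fixed point, so it is a stabilizer. If $n_4=1$, all these subgroups are conjugate. Then all elements of order $4$ are special, and $\langle r\rangle$ and $\langle r'\rangle$ are the only cyclic subgroups of order $4$. Choose $u\in\Gamma$ which exchanges them by conjugation; $ur$ exchanges them as well. An element of $\langle r\rangle\cup\langle r'\rangle$ normalizes one of the two subgroups, hence both. Thus $u$ and $ur$ lie outside this union and are involutions. It follows that $uru^{-1}=r^{-1}$, which contradicts the choice of $u$.
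\end{proof}

\subsection{Proof of Theorem~\ref{thm enriques}}\label{proof enriques}
We now drop the assumption on fixed points. Let $S\to Y$ be the K3 cover and let $H\subset\Aut(S)$ be the group of all lifts of elements of $\Gamma$. It contains the covering involution, so it acts nontrivially on $H^{2,0}(S)$. In the notation of \S\ref{K3}, pullback identifies $L_\QQ$ with $M_\QQ$, doubling the form, and it identifies $\Nef(Y)\cap L_\RR$ with $\overline{\mathcal{A}}$.

Suppose first that $\rk L\geq3$. If $\mathcal{A}\neq\mathcal{C}$, then the boundary of $\mathcal{A}$ contains a nonempty open subset of a wall, hence a nonzero rational point. If $\mathcal{A}=\mathcal{C}$, then its boundary contains a nonzero rational point by Lemma~\ref{rank three}, applied to the unimodular lattice $\Num(Y)$. In both cases a multiple of this point is the required class.

Suppose now that $\rk L=2$ and that a boundary ray is irrational. By Lemma~\ref{dichotomy} the lattice $L$ is not isotropic and the nontrivial elements of $H$ have finitely many fixed points. A point of $S$ lying over a fixed point of $g\in\Gamma$ is fixed by one of the two lifts of $g$. Hence the nontrivial elements of $\Gamma$ have finitely many fixed points as well. This contradicts Proposition~\ref{isotropic}. \qed

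\section{Nef cones of free quotients}\label{quotients}

We keep the notation of \eqref{decomposition}. In \S\ref{split} we treat the quotients which carry two evident fibrations, and in \S\ref{powers} the quotients of powers of a K3 surface. Theorems~\ref{thm contraction} and~\ref{thm CY} are proved in \S\ref{proof contraction} and \S\ref{proof CY}.

\subsection{Split quotients}\label{split}
We say that $X$ is \emph{split} if it carries two semiample divisors $D_1$ and $D_2$, neither of them ample, such that $D_1+D_2$ is ample. Their classes are then nonzero and not proportional. If moreover $\rho(X)=2$, they span $\Nef(X)$. Thus a split manifold satisfies the conclusions of Theorem~\ref{thm contraction}.

We use the following theorem of Lutowski \cite{Lut}, which refines a theorem of Hiss--Szczepa\'nski \cite{HS}: \emph{the rational holonomy representation of a closed flat manifold which is not a torus has at least two nonisomorphic irreducible constituents.}

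\begin{lemma}\label{lemma split}
Suppose that $X$ is not split and is not an abelian variety. Then $A$ is a point and $G$ permutes $W_1,\dots,W_k$ transitively.
\end{lemma}

\begin{proof}
Suppose that there is a finite surjective $G$-equivariant morphism $Z\to Z_1\times Z_2$, where $Z_1$ and $Z_2$ are projective $G$-varieties of positive dimension and $G$ acts diagonally on the product. Then the pullbacks of ample divisors under the two morphisms $X\to Z_j/G$ show that $X$ is split. By \S\ref{covers} such a morphism exists unless $Z=A$, or $A$ is a point and $G$ is transitive on the $W_i$.

Assume that $Z=A$. The flat manifold $X$ is not a torus, so by Lutowski's theorem $H_1(A,\QQ)=V_1\oplus V_2$, where $V_1$ and $V_2$ are nonzero representations of $G$ without common constituents. The projections onto $V_1$ and $V_2$ are given by elements of $\QQ[G]$, so they commute with the complex structure. Hence $V_1$ and $V_2$ correspond to abelian subvarieties $A_1$ and $A_2$ which are stable under the linear parts of the elements of $G$. The action of $G$ descends to $A/A_1$ and $A/A_2$, and the isogeny $A\to A/A_1\times A/A_2$ shows that $X$ is split.
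\end{proof}

\subsection{Powers of a K3 surface}\label{powers}

\begin{proposition}\label{reduction}
Let $S$ be a projective K3 surface. Let $G$ be a nontrivial finite group acting freely on $S^k$ and transitively on the factors, and let $X=S^k/G$. Then there are an Enriques surface $Y$, a finite $2$-group $\Gamma\subset\Aut(Y)$ and an isomorphism
\[
N^1(X)_\QQ\cong\Num(Y)^\Gamma_\QQ
\]
which identifies the nef classes and the ample classes on the two sides. Moreover every nef line bundle on $X$ is semiample.
\end{proposition}

\begin{proof}
We have $|G|\,\chi(\cO_X)=\chi(\cO_{S^k})=2^k$, so $G$ is a $2$-group. Let $z\in G$ be a central involution. The set of factors preserved by $z$ is stable under $G$, so it is empty or it consists of all factors.

In the first case $z$ exchanges the factors in pairs. On each pair it has the form $(x,y)\mapsto(\psi^{-1}(y),\psi(x))$, and it fixes the graph of $\psi$. This is impossible since $z$ acts freely. Therefore $z=(z_1,\dots,z_k)$ with $z_j\in\Aut(S)$. At least one $z_j$ has no fixed point. Since $z$ is central and $G$ is transitive, the same holds for all of them.

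Let $K\subset G$ be the stabilizer of the first factor and let $H$ be its image in $\Aut(S)$. The free involution $z_1$ is central in $H$. Thus $\Gamma=H/\langle z_1\rangle$ is a $2$-group of automorphisms of the Enriques surface $Y=S/\langle z_1\rangle$.

As $H^1(S,\cO_S)=0$, every line bundle on $S^k$ is an exterior tensor product of line bundles on the factors. It is nef, or ample, exactly when all its components are. The representation $N^1(S^k)_\QQ$ of $G$ is induced from the representation $N^1(S)_\QQ$ of $K$. Taking the first component therefore gives
\[
N^1(X)_\QQ=N^1(S^k)_\QQ^G\cong N^1(S)_\QQ^H=\Num(Y)_\QQ^\Gamma.
\]
The components of an invariant class are translates of the first one, so this isomorphism respects nefness and ampleness. The last assertion holds because nef line bundles on a K3 surface are semiample.
\end{proof}

\begin{example}\label{ex}
Calabi--Yau manifolds do occur among these quotients. Let the centre of $Q_8$ act on $S$ by a free involution, and let $Q_8$ act on the space $S^4$ of maps $Q_8\to S$ which are equivariant for the centre. The action is free, because the only involution of $Q_8$ acts freely. An element of order $4$ permutes the factors in two cycles of length $2$, and it acts by $-1$ on the product of the symplectic forms in each cycle. Hence $X=S^4/Q_8$ has trivial canonical bundle. It has no holomorphic forms of odd degree and $\chi(\cO_X)=2$, so it is a Calabi--Yau manifold.
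\end{example}

\subsection{Proof of Theorem~\ref{thm contraction}}\label{proof contraction}
We may assume that $X$ is not split. By Lemma~\ref{lemma split} it has no abelian factor and $G$ is transitive on the factors. By hypothesis one of them is a K3 surface $S$, so $X=S^k/G$. The group $G$ is nontrivial, since otherwise $k=1$ and $X=S$. The statement follows from Proposition~\ref{reduction} and Theorem~\ref{thm enriques}. \qed

\subsection{Proof of Theorem~\ref{thm CY}}\label{proof CY}
The kernel of the action of $\Aut(X)$ on the N\'eron--Severi group is finite \cite[Proposition 2.4]{Og}, and hence so is the kernel of its action on $N^1(X)_\RR$. If both rays of $\Nef(X)$ are rational, then $\Aut(X)$ permutes their primitive generators and is therefore finite.

Assume that $\Nef(X)$ is not spanned by two semiample line bundles. A Calabi--Yau manifold is neither an abelian variety nor a K3 surface. By Lemma~\ref{lemma split} and Theorem~\ref{thm contraction} we have $X=W^k/G$ with $G$ transitive on the factors, where $W$ is either a strict Calabi--Yau manifold or an irreducible holomorphic symplectic manifold of dimension $2m\geq4$.

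Suppose that $W$ is symplectic. Then $\dim X$ is even, so $\chi(\cO_X)=2$ and $2|G|=(m+1)^k$. In particular $|G|$ is prime to $m$. Let $\sigma_j$ be the symplectic form of the $j$-th factor. The group $G$ acts on $\tau=\sigma_1\wedge\dots\wedge\sigma_k$ by a character $\varepsilon$. The form $\tau^m$ generates the canonical bundle of $W^k$, and it is invariant because $\omega_X$ is trivial. Thus $\varepsilon^m=1$, and consequently $\varepsilon=1$. So $\tau$ descends to a nonzero holomorphic form of degree $2k<\dim X$ on $X$, a contradiction. Hence $W$ is a strict Calabi--Yau manifold. This proves (a).

Now let $\Aut(X)$ be infinite. By the above, $X=W^k/G$ with $W$ strict and $G$ transitive. The automorphisms preserving both rays of $\Nef(X)$ have infinite image in $\mathrm{GL}(N^1(X)_\RR)$, and they act with determinant $1$. One of them, say $f$, therefore multiplies generators $x_1$ and $x_2$ of the two rays by $\alpha>1$ and $\alpha^{-1}$.

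We apply to $W$ the argument of Oguiso \cite[\S3]{Og}. Lift $f$ to $W^k$ and replace it by a power which preserves each factor. The first components $y_1,y_2\in N^1(W)_\RR$ of the pullbacks of $x_1,x_2$ are then eigenvectors of an automorphism of $W$, with eigenvalues $\beta>1$ and $\beta^{-1}$. If $d=\dim W$, invariance of the intersection numbers gives $y_1^j\cdot y_2^{d-j}=0$ unless $2j=d$. The class $y_1+y_2$ is ample, so $d$ is even.

It follows that $\chi(\cO_W)=\chi(\cO_X)=2$ and $|G|=2^{k-1}$. By transitivity $k$ divides $|G|$, so $k$ is a power of $2$. If $k=2$, then $G$ is generated by an involution exchanging the two factors, and such an involution has fixed points. This proves (b). Finally, if $X$ is not simply connected then $k\geq4$, and $\dim X=kd$ with $d\geq4$ even. \qed

\end{document}
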